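# A short proof of a theorem concerning convex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. Sedykh and B. Shapiro showed that a closed locally convex curve in $\mathbb RP^3$ is convex exactly when its tangent developable has degree 4. We derive both implications from Rolle's theorem and a parity count. The curve stays fixed throughout, and no singularity theory, total positivity or topology of spaces of curves is needed.

## §1. Introduction and results

Let us first fix the terminology, which follows [SeS].

**Main definition.** Let $\gamma:S^1\to\mathbb RP^n$ be a smooth curve. It is *locally convex* if it has no contact of order greater than $n$ with a hyperplane. It is *convex* if each hyperplane meets it at most $n$ times, counted with multiplicity.

**Definition.** The $k$-dimensional osculating subspaces of a locally convex curve sweep out its *$k$-th developable* $D_k(\gamma)$. A subspace of dimension $n-k-1$ is *generic* if the natural parametrization of $D_k(\gamma)$ is transversal to it. The *degree* of $D_k(\gamma)$ is the supremum of the number of intersections with generic subspaces, counted on the parameter space.

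For $n=3$ we write $D(\gamma)=D_1(\gamma)$. Its degree counts the values of $t$ for which the tangent at $\gamma(t)$ meets a generic line.

**Conjecture on the $k$-th developable** ([SeS]). For each $0\le k\le n-1$, convexity of $\gamma$ is equivalent to $\deg D_k(\gamma)=(k+1)(n-k)$.

The main theorem of [SeS] is the case $n=3$, $k=1$.

**Theorem A.** *A locally convex curve $\gamma:S^1\to\mathbb RP^3$ is convex if and only if $\deg D(\gamma)=4$. If it is not convex, then $\deg D(\gamma)\ge6$.*

Local convexity is left implicit in the statement in [SeS], whose proof runs through the components of the space of locally convex curves. Example 3.2 shows that the theorem is false without it.

**Remarks.** The proof in [SeS] studies generic one-parameter families of curves. It uses Arnold's list of perestroikas of fronts, M. Shapiro's enumeration of the components just mentioned, and a specially constructed representative curve. The "only if" part was obtained earlier in [SS1]. It was extended to $D_{n-2}(\gamma)$ for every $n$ in [SSS], by means of total positivity and a monotone rank function on cyclic words. The second theorem of [SeS], Theorem B, is erroneous and was corrected in [SS2]; it plays no role here.

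In the geometry of orders the degrees of developables appear as *rank numbers*, and the corresponding conjecture is due to P. Scherk. In that setting Turgeon [Tu] proved the lower bound $(k+1)(n-k)$, and its strictness for nonconvex elementary arcs. This is the closest precedent for Proposition 2 below.

Our tools are classical. Lemma 2.2 is Pólya's [Po], and using it between consecutive zeros of Wronskians is a known device, cf. [VP]. The first step in the proof of Proposition 2 is the criterion of convexity by transversal flags [SeS, Theorem 3.1], which we reprove. Lemma 2.3 combines the perturbation of Eremenko and Gabrielov [EG] with a choice of sign familiar from the theory of Chebyshev systems [KS]; see also [SSS, Theorem 2]. The contribution of this note is the choice of planes and lines in the proofs of the two propositions, which makes these tools sufficient.

§2 contains the whole proof and relies on none of the cited results. §3 gives examples.

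## §2. Proof of Theorem A

The idea is to count zeros of Wronskians. For a convex curve, a suitable tangent plane cuts the curve into at most two arcs, each carrying at most two zeros. With the point of tangency this makes at most five, and parity lowers five to four. For a nonconvex curve we find a Wronskian with multiple zeros and split them.

**Some notation.** Let $\gamma$ be locally convex. Write $S^1=\mathbb R/2\pi\mathbb Z$ and lift $\gamma$ to $\tilde\gamma:\mathbb R\to S^3\subset\mathbb R^4$, so that $\tilde\gamma(t+2\pi)=\pm\tilde\gamma(t)$. Let $V$ be the space spanned by the four coordinates of $\tilde\gamma$. Zeros are always counted on $S^1$.

A plane corresponds to a nonzero $f\in V$, and a line to a pair of independent $f,g\in V$. Local convexity means that $f(a),f'(a),f''(a),f'''(a)$ are coordinates on $V$ for every $a$. Convexity means that every nonzero $f\in V$ has at most three zeros with multiplicity.

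The Wronskian $W(f_1,\dots,f_j)$ vanishes at $t$ exactly when a nontrivial combination of $f_1,\dots,f_j$ vanishes at $t$ to order at least $j$. A change of basis multiplies it by a nonzero constant. For independent $f,g\in V$ we have
$$W(f,g)=fg'-f'g,\qquad W(f,g)'=fg''-f''g,$$
and therefore:

**(a)** If $f,g$ have different orders $i,j$ at a point, then $W(f,g)$ has order $i+j-1$ there.

**(b)** $W(f,g)$ has a multiple zero at each common zero of $f$ and $g$, and at each triple zero of $f$.

**(c)** The number of zeros of $W(f,g)$, with multiplicity, is finite and even.

For (c), note that (a) applies at any point after a change of basis, and that $W(f,g)$ is $2\pi$-periodic.

**2.1. Lemma.** *The line $L$ given by $f,g$ is generic if and only if all zeros of $W(f,g)$ are simple. These zeros then correspond bijectively to the intersections of $L$ with $D(\gamma)$.*

*Proof.* Put $F=(f,g)$. The developable is parametrized by $(t,[x:y])\mapsto[x\tilde\gamma(t)+y\tilde\gamma'(t)]$. This point lies on $L$ when $xF(t)+yF'(t)=0$, which is solvable exactly at the zeros of $W(f,g)=\det(F,F')$. Transversality at such a point means that $F,F',yF''$ span $\mathbb R^2$.

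If $F(t)=0$, the zero is multiple and transversality fails at $[1:0]$. If $F(t)\ne0$, then $[x:y]$ is unique, $y\ne0$, and $F'(t)$ is a multiple of $F(t)$. Transversality then says that $W(f,g)'=\det(F,F'')$ is nonzero at $t$. ∎

The first half of the theorem is the following upper bound.

**Proposition 1.** *If $\gamma$ is convex, then $\deg D(\gamma)\le4$.*

We need Rolle's theorem in Pólya's form.

**2.2. Lemma.** *Let $f_1,\dots,f_n$ be smooth functions such that no $W(f_1,\dots,f_j)$, $1\le j\le n$, vanishes on an interval $I$. Then a nontrivial combination $g$ of them has at most $n-1$ zeros in $I$. If $g$ is not a multiple of $f_1$, then $W(f_1,g)$ has at most $n-2$ zeros in $I$. Both counts are with multiplicity.*

*Proof.* We use induction on $n$. For multiples of $f_1$, and so for $n=1$, there is nothing to prove. The functions $h_i=(f_i/f_1)'$, $2\le i\le n$, again satisfy the hypothesis, because
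$$W(h_2,\dots,h_j)=W(1,f_2/f_1,\dots,f_j/f_1)=f_1^{-j}\,W(f_1,\dots,f_j).$$
Hence their nontrivial combination $(g/f_1)'=W(f_1,g)/f_1^2$ has at most $n-2$ zeros. By Rolle's theorem $g$ has at most $n-1$. ∎

*Proof of Proposition 1.* Suppose that $w=W(f,g)$ has only simple zeros, and let $a$ be one of them. After a change of basis, $f(a)=f'(a)=0$. By convexity $f$ has at most one zero other than $a$. Such a zero is simple, so $w$ could vanish there only if $g$ did, and (b) excludes this. Thus the zeros of $f$ cut $S^1$ into at most two open arcs, which contain all zeros of $w$ except $a$.

Complete $f_1=f$ to a basis $f_1,\dots,f_4$ of $V$ with $f_2(a)=f_2'(a)=f_3(a)=0$. For $j=2,3,4$, every combination of $f_1,\dots,f_j$ vanishes at $a$ to order at least $4-j$. By convexity, a nontrivial one cannot also vanish to order $j$ at another point. So $W(f_1,\dots,f_j)\ne0$ away from $a$.

Lemma 2.2 now shows that $w$ has at most two zeros on each arc. It therefore has at most $1+2+2=5$ zeros, and by (c) at most 4. ∎

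Theorem A follows from Proposition 1 and the next statement.

**Proposition 2.** *Every locally convex $\gamma$ has $\deg D(\gamma)\ge4$. If $\gamma$ is not convex, then $\deg D(\gamma)\ge6$.*

The following lemma lets us bound the degree from below using lines that are not generic.

**2.3. Lemma.** *Let $f,g\in V$ be independent. If $w=W(f,g)$ has a zero of order $m$ at $a$ and $r$ other distinct zeros, then $\deg D(\gamma)\ge m+r$.*

*Proof.* We first show how to split a zero of order $m\ge2$. Change the basis so that $f,g$ have orders $i<j$ at $a$.

- If $i>0$, replace $f$ by $f\pm\varepsilon h$, where $h\in V$ has order $i-1$ at $a$.
- If $i=0$, then $j=3$. Replace $g$ by $g\pm\varepsilon h$, where $h\in V$ has order 2 at $a$.

By (a), the new Wronskians are $w_\pm=w\pm\varepsilon v$, where $v$ has order exactly $m-1$ at $a$. Surround the zeros of $w$ by small disjoint closed arcs, and then take $\varepsilon>0$ small.

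On the arc around $a$, each function $w_\pm/(t-a)^{m-1}$ is nonzero at $a$. It has opposite signs at the two ends, since $w/(t-a)^{m-1}$ does. So both $w_+$ and $w_-$ have a zero of order $m-1$ at $a$ and another zero on this arc.

On the arc around any other zero $b$, the numbers of distinct zeros of $w_+$ and of $w_-$ add up to at least two. Indeed, if $v(b)=0$, both vanish at $b$. Otherwise $w_+w_-=w^2-\varepsilon^2v^2$ is negative at $b$ and positive at both ends. Hence one of $w_\pm$ has at least $r$ zeros on these $r$ arcs.

We have thus replaced $(m,r)$ by $(m-1,r')$ with $r'\ge r+1$. After $m-1$ such steps there are at least $m+r$ distinct zeros. Continue at any zero that is still multiple. Each step increases the number of distinct zeros and, by Rolle's theorem, does not increase the total multiplicity when $\varepsilon$ is small. So the process ends with at least $m+r$ zeros, all simple, and Lemma 2.1 applies. ∎

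*Proof of Proposition 2.* For $a\in S^1$, let $f_1,f_2,f_3,f_4\in V$ have orders $3,2,1,0$ at $a$. By (a), $W(f_1,f_2)$ has order 4 at $a$, so $\deg D(\gamma)\ge4$ by Lemma 2.3.

Now let $\gamma$ be nonconvex. By (c) it suffices to find a Wronskian with $m+r\ge5$. Take a nonzero element of $V$ with at least four zeros, counted with multiplicity, and choose $a$ different from these zeros. By Lemma 2.2 on $S^1\setminus\{a\}$, some $W(f_1,\dots,f_j)$ vanishes at a point $b\ne a$. Local convexity excludes $j=4$, which leaves two cases.

(i) $j=2$. Then $W(f_1,f_2)$ has $m=4$ and $r\ge1$.

(ii) $j=1$ or $j=3$. Interchanging $a$ and $b$ if $j=3$, we get a nonzero $f\in V$ with a triple zero at $a$ and a zero at $b$. Complete it to a basis $f,g_1,g_2$ of the elements of $V$ vanishing at $b$, and put $w_i=W(f,g_i)$. For every $\lambda\in\mathbb R$, the Wronskian
$$w=w_1-\lambda w_2=W(f,\,g_1-\lambda g_2)$$
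has multiple zeros at $a$ and $b$, by (b). It has finitely many zeros, so $w_1/w_2$ is not constant on any interval. Choose $u$ with $w_2(u)\ne0$ and $(w_1/w_2)'(u)\ne0$, and set $\lambda=w_1(u)/w_2(u)$. Then $u$ is a simple zero of $w$.

If $w$ has order at least 3 at $a$ or at $b$, we have $m\ge3$ and $r\ge2$. Otherwise its orders at $a,b,u$ are $2,2,1$, and (c) forces a fourth zero. Then $m=2$ and $r\ge3$. ∎

This completes the proof of Theorem A.

## §3. Some examples

**3.1. Example: the bound 6 is attained.** The curve $[\cos t:\sin t:\cos2t:\sin2t]$ is locally convex, since its coordinates form a fundamental system of $y^{(4)}+5y''+4y=0$. It is not convex, since $\sin 2t$ has four zeros. Each $W(f,g)$ is a trigonometric polynomial of degree at most 3, so $\deg D(\gamma)=6$.

**3.2. Example: local convexity cannot be omitted.** The embedded curve $[x:y]\mapsto[x^5:x^4y:xy^4:y^5]$ has contact of order 5 with a plane, so it is not convex. Lemma 2.1 still applies, since its proof only requires an immersed curve. In the coordinate $t=y/x$, every Wronskian has the form
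$$w=c_0+c_3t^3+c_4t^4+c_5t^5+c_8t^8.$$
For a generic line $c_0c_8\ne0$, as otherwise there is a multiple zero at $0$ or $\infty$. Consecutive exponents have opposite parity, so the coefficient sequences of $w(t)$ and $w(-t)$ have at most four sign changes in total. By Descartes' rule $w$ has at most four real zeros. On the other hand,
$$W(1+4t^4,\;t+t^5)=1-7t^4+4t^8$$
has four real zeros, all simple. Thus $\deg D(\gamma)=4$.

**3.3. Example: intersections must be counted on the parameter space.** A twisted cubic traversed twice is locally convex and not convex, yet as a set its developable is that of a convex curve. For convex curves the two ways of counting agree, because two intersecting tangents would lie in a plane meeting the curve at least four times.
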